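\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\al}{\mathfrak{a}}
\newcommand{\ext}{\textstyle\bigwedge\nolimits}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Koszul cycles and linkage for free resolutions of format $(1,5,6,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $I$ be a perfect ideal of height 3 with Betti numbers $(1,5,6,2)$ in a Gorenstein local ring $R$. Guerrieri, Ni and Weyman proved that $I$ is licci exactly when one of certain higher structure maps of its resolution is nonzero modulo the maximal ideal. We give a short proof by showing that both conditions always hold. The main step combines two lifts in the dual resolution with the fact that the second Koszul homology of $I$ has two generators. No assumption is made on the characteristic or on the residue field.
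\end{abstract}

\section{Introduction}

Two ideals $I,J$ of a Gorenstein local ring $(R,\m)$ are \emph{linked} if $J=\al:I$ and $I=\al:J$ for some ideal $\al$ generated by a regular sequence. An ideal is \emph{licci} if finitely many links lead from it to a complete intersection. Every perfect ideal of height two is licci \cite{PS74}. In height three this fails in general, but it holds for Gorenstein ideals \cite{Wat} and hence for almost complete intersections. Christensen, Veliche and Weyman \cite{CVW19} conjectured that it also holds for five further sequences of Betti numbers, or \emph{formats}, of which the smallest is $(1,5,6,2)$.

When the multiplication on the minimal free resolution has a unit entry, one can simplify the ideal by linking \cite{AKM,CVW20}. Brown \cite{Brown} described the ideals of format $(1,5,6,2)$ for which a product of two elements of degree one has such an entry. There are, however, ideals of this format whose multiplication vanishes modulo $\m$ \cite{CLKW}. To treat them, Guerrieri, Ni and Weyman turned to the higher structure maps $w^{(i)}_j$ arising from Weyman's generic ring \cite{W89,W18}. Their main theorem is the following.

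\begin{thm}[{\cite[Theorem 4.6]{GNW22}}]\label{GNW}
Assume that $R/\m$ is infinite and that $2,3\notin\m$. A perfect ideal of height 3 and format $(1,5,6,2)$ is licci if and only if at least one of its structure maps $w^{(2)}_j$, $w^{(3)}_j$ is nonzero modulo $\m$.
\end{thm}

Their proof computes the structure maps of a linked ideal. This requires many identities over a split exact complex, several of them checked by computer. The same authors later showed that, over $\mathbb C$-algebras, the structure maps are jointly surjective for all the formats in the conjecture \cite{GNW24a}, and they described the effect of linkage on all these maps at once \cite{GNW24b}. This settles the conjecture in equal characteristic zero. It relies on the generic ring and on representation theory, which for $(1,5,6,2)$ is that of $E_6$.

We prove directly that the two conditions in Theorem \ref{GNW} always hold. More precisely, Theorem \ref{main} says that over any Gorenstein local ring one of $w^{(2)}_1$, $w^{(2)}_2$ is nonzero modulo $\m$, and that the ideal is licci. We have not found this statement in the literature in positive or mixed characteristic. The proof needs neither the linkage formulas of \cite{GNW22} nor any representation theory. It does not address the four larger formats.

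The idea is to look at the module $N$ of relations of the canonical module. The maps $w^{(2)}_1$ and $w^{(2)}_2$ produce certain elements of $N$, and these are exactly the elements that come from Koszul relations of linked ideals. If all of them were in $\m N$, then $N$ would be contained in a module controlled by the second Koszul homology of $I$. For five generators this homology is the canonical module again, so it has two generators, and two are too few to present a nonzero module of codimension three.

In \S2 we recall the structure maps and the facts on linkage that we use. In \S3 we show that a unit in $w^{(2)}_1$ or $w^{(2)}_2$ lowers the total Betti number within two links. In \S4 we show that such a unit exists for the format $(1,5,6,2)$ and deduce the theorem.

\section{Preliminaries}

Throughout, $(R,\m)$ is a Gorenstein local ring and $I$ is a perfect ideal of height 3. Let
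\[
\FF:\ 0\longrightarrow F_3\xrightarrow{\,d_3\,}F_2\xrightarrow{\,d_2\,}F_1\xrightarrow{\,d_1\,}R
\]
be the minimal free resolution of $R/I$. Put $r_i=r_i(I)=\rank F_i$. The sum of the Betti numbers is $\beta(I)=2(r_1+r_3)$. For elements $e_i\in F_1$ we always write $x_i=d_1(e_i)$.

Since $I$ is perfect, the dual complex $\FF^*$ is a minimal free resolution of $\omega=\Ext^3_R(R/I,R)$, and $\Ext^3_R(\omega,R)\cong R/I$. In particular the annihilator of $\omega$ is $I$. Set
\[
N=\im d_3^*\subseteq F_3^*,
\]
so that $\omega=F_3^*/N$. Because $\ker d_3^*\subseteq\m F_2^*$, every $\phi\in F_2^*$ satisfies
\begin{equation}\label{minimal}
\phi\in\m F_2^*\iff d_3^*(\phi)\in\m N.
\end{equation}

\subsection{Higher structure maps}

We need only the first few maps defined in \cite[\S2.2]{GNW22}. Any choice of the lifts below is allowed. The maps
\[
w^{(3)}_1:\ext^2F_1\to F_2,\qquad w^{(2)}_1:F_1\otimes F_2\to F_3,\qquad w^{(1)}_1:\ext^3F_1\to F_3
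\]
form the multiplication of \cite{BE77}. They are written as products and are defined by
\begin{equation}\label{mult}
\begin{gathered}
d_2(e_1\cdot e_2)=x_1e_2-x_2e_1,\qquad d_3(e_1\cdot f)=x_1f-e_1\cdot d_2(f),\\
d_3(e_1\cdot e_2\cdot e_3)=x_1\,e_2\cdot e_3-x_2\,e_1\cdot e_3+x_3\,e_1\cdot e_2 .
\end{gathered}
\end{equation}
We abbreviate $p=e_1\cdot e_2\cdot e_3$.

The next two maps are lifts in the complex
\[
0\longrightarrow\ext^2F_3\xrightarrow{\ \iota\ }F_3\otimes F_2\longrightarrow S_2F_2\longrightarrow S_2F_1,
\]
where $\iota(g\wedge g')=g\otimes d_3(g')-g'\otimes d_3(g)$ and the other maps are induced by $d_3$ and $d_2$. This complex has length 3 and is acyclic at every prime not containing $I$, since $\FF$ splits there. Hence it is acyclic, by the acyclicity lemma \cite{PS73}. The Pfaffian
\[
(e_1\cdot e_2)(e_3\cdot e_4)-(e_1\cdot e_3)(e_2\cdot e_4)+(e_1\cdot e_4)(e_2\cdot e_3)\in S_2F_2
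\]
maps to the Pfaffian of $(x_ie_j-x_je_i)$, which is zero. A lift of it is $w^{(3)}_2:\ext^4F_1\to F_3\otimes F_2$. By \eqref{mult}, the element
\begin{multline}\label{q22}
p\otimes f-(e_1\cdot f)\otimes(e_2\cdot e_3)+(e_2\cdot f)\otimes(e_1\cdot e_3)-(e_3\cdot f)\otimes(e_1\cdot e_2)\\
-w^{(3)}_2(e_1\wedge e_2\wedge e_3\wedge d_2(f))
\end{multline}
maps to zero in $S_2F_2$. Its lift along $\iota$ is $w^{(2)}_2:\ext^3F_1\otimes F_2\to\ext^2F_3$. (In \cite{GNW22} the three middle terms are printed with the opposite sign. With the convention \eqref{mult}, the signs above are the ones that give a cycle.)

Now take $f=d_3(g)$. Then $e_i\cdot f=x_ig$, and \eqref{q22} becomes $p\otimes d_3(g)-g\otimes d_3(p)$. Thus
\begin{equation}\label{restrict}
w^{(2)}_1(e_1\otimes d_3(g))=x_1g,\qquad w^{(2)}_2(e_1\wedge e_2\wedge e_3\otimes d_3(g))=p\wedge g.
\end{equation}
This is the only property of $w^{(2)}_2$ that we use.

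\begin{lem}\label{translate}
For $e_1,e_2,e_3\in F_1$ and $\gamma,\gamma'\in F_3^*$, the elements
\begin{equation}\label{elements}
x_1\gamma\qquad\text{and}\qquad \gamma(p)\gamma'-\gamma'(p)\gamma
\end{equation}
belong to $N$. They all belong to $\m N$ if and only if $w^{(2)}_1$ and $w^{(2)}_2$ are both zero modulo $\m$.
\end{lem}

\begin{proof}
By \eqref{restrict}, these elements are the images under $d_3^*$ of the functionals
\[
f\mapsto\gamma(w^{(2)}_1(e_1\otimes f))\qquad\text{and}\qquad f\mapsto\langle w^{(2)}_2(e_1\wedge e_2\wedge e_3\otimes f),\gamma\wedge\gamma'\rangle .
\]
Apply \eqref{minimal}.
\end{proof}

\subsection{Minimal links}

Suppose $r_1\geq4$, and let $e_1,\dots,e_{r_1}$ be a basis of $F_1$. The ideal $\m I$ has height 3. By prime avoidance for cosets \cite[Theorem 124]{Kap}, we may therefore change $e_1,e_2,e_3$ successively by elements of $\m F_1$ so that $x_1,x_2,x_3$ becomes a regular sequence. We then put $\al=(x_1,x_2,x_3)$ and call $J=\al:I$ the \emph{minimal link} defined by $e_1,e_2,e_3$.

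By \eqref{mult}, the products of $e_1,e_2,e_3$ give a comparison map from the Koszul complex on $x_1,x_2,x_3$ to $\FF$. The mapping cone theorem \cite[Proposition 2.6]{PS74}, \cite[\S5]{BE77} says that $J$ is perfect of height 3, that $\al:J=I$, and that the last component of the comparison map induces an isomorphism
\begin{equation}\label{cone}
F_3^*/N\xrightarrow{\ \sim\ }J/\al,\qquad \gamma\mapsto\gamma(p).
\end{equation}
Symmetrically, $\Ext^3_R(R/J,R)\cong I/\al$. Therefore
\begin{equation}\label{ranks}
r_1(J)\leq r_3(I)+3,\qquad r_3(J)=r_1(I)-3.
\end{equation}
So $\beta(J)\leq\beta(I)$, and the inequality is strict exactly when $r_1(J)<r_3(I)+3$.

\section{Structure maps and linkage}

The two statements of this section are known in substance. For the first see \cite[1.8]{AKM}. For the second see \cite[\S3]{CVW20} and \cite[Theorem 4.1]{GNW22}, where the multiplication on the resolution of the link is used. We avoid computing that multiplication by projecting Koszul relations to $N$.

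\begin{lem}\label{onelink}
If $r_1\geq4$ and $w^{(3)}_1$ is nonzero modulo $\m$, then $I$ has a minimal link $J$ with $\beta(J)<\beta(I)$.
\end{lem}

\begin{proof}
Choose a basis of $F_1$ with $e_1\cdot e_2\notin\m F_2$. This condition survives changes by elements of $\m F_1$, so we may assume that $e_1,e_2,e_3$ define a minimal link $J$. Pick $\phi\in F_2^*$ with $\phi(e_1\cdot e_2)=1$, and let $\gamma=d_3^*(\phi)\in\m F_3^*$. By \eqref{mult},
\[
x_3=\gamma(p)-x_1\phi(e_2\cdot e_3)+x_2\phi(e_1\cdot e_3)\in\m J+(x_1,x_2).
\]
Hence $x_3$ is redundant among the $r_3+3$ generators of $J$ given by \eqref{cone}.
\end{proof}

\begin{prop}\label{twolinks}
If $r_1\geq4$ and one of $w^{(2)}_1$, $w^{(2)}_2$ is nonzero modulo $\m$, then at most two minimal links lead from $I$ to an ideal $H$ with $\beta(H)<\beta(I)$.
\end{prop}

\begin{proof}
By Lemma \ref{translate} and multilinearity, one of the elements \eqref{elements} lies outside $\m N$ for some $e_1,e_2,e_3$ that are part of a basis. Changing the $e_i$ by elements of $\m F_1$ does not change its class in $N/\m N$. So we may assume that $e_1,e_2,e_3$ define a minimal link $J$.

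If $\beta(J)<\beta(I)$ we are done. Otherwise $r_1(J)=r_3(I)+3\geq4$, and
\[
Rs_1\oplus Rs_2\oplus Rs_3\oplus F_3^*\longrightarrow R,\qquad s_i\mapsto x_i,\quad\gamma\mapsto\gamma(p),
\]
is the first differential of a minimal free resolution of $R/J$. Let $Z$ be its kernel. By \eqref{cone}, the projection to $F_3^*$ sends $Z$ into $N$, and hence $\m Z$ into $\m N$. It sends the Koszul relations
\[
x_1\gamma-\gamma(p)s_1\qquad\text{and}\qquad\gamma(p)\gamma'-\gamma'(p)\gamma
\]
to the elements \eqref{elements}. So some Koszul relation lies outside $\m Z$, and its lift, which is a value of the map $w^{(3)}_1$ for $J$, is nonzero modulo $\m$. Apply Lemma \ref{onelink} to $J$.
\end{proof}

\section{Resolutions of format $(1,5,6,2)$}

\subsection{Nonvanishing of the structure maps}

In this subsection $\FF$ has format $(1,5,6,2)$. Fix a basis $g_1,g_2$ of $F_3$ with dual basis $\gamma_1,\gamma_2$, and put $u=d_3(g_1)$ and $v=d_3(g_2)$. Identify $F_3$ with $F_3^*$ through $g\mapsto\gamma_1(g)\gamma_2-\gamma_2(g)\gamma_1$. Then
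\[
N=\{\phi(u)g_2-\phi(v)g_1:\ \phi\in F_2^*\}\subseteq F_3,
\]
and the elements \eqref{elements} generate the submodule
\[
P=IF_3+\im w^{(1)}_1\subseteq N.
\]
By Lemma \ref{translate}, our task is to show that $P\not\subseteq\m N$.

Let $(\ext^\bullet F_1,\partial)$ be the Koszul complex of $d_1$, and let $Z_2$ and $H_2$ be its cycles and homology in degree two. For an ideal of grade $c$ with $n$ given generators, the Koszul homology in degree $n-c$ is $\Ext^c_R(R/I,R)$ \cite[Theorem 1.6.16]{BH}. Here $n-c=2$, so
\begin{equation}\label{H2}
H_2\cong\omega\ \text{ is generated by two elements.}
\end{equation}

Embed $\ext^2F_1$ in $F_1\otimes F_1$ by $e\wedge e'\mapsto e\otimes e'-e'\otimes e$. Its image consists of the alternating bilinear forms on $F_1^*$, and on this image $\partial=d_1\otimes1=-(1\otimes d_1)$. Define
\[
Y=\{y\in F_1\otimes F_2:\ (1\otimes d_2)(y)\in\ext^2F_1\}.
\]
As $\ker d_1=\im d_2$, the cycles $Z_2$ are exactly the alternating tensors in $F_1\otimes\im d_2$. This gives an exact sequence
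\begin{equation}\label{Yseq}
0\longrightarrow F_1\otimes d_3(F_3)\longrightarrow Y\xrightarrow{\,1\otimes d_2\,}Z_2\longrightarrow0.
\end{equation}
For $y\in Y$ we have $d_2((d_1\otimes1)y)=\partial((1\otimes d_2)y)=0$. So there is a unique linear map
\begin{equation}\label{theta}
\theta:Y\to F_3\qquad\text{with}\qquad d_3(\theta(y))=(d_1\otimes1)(y)\in IF_2.
\end{equation}
The next two lemmas bound the image of $\theta$ from above and from below.

\begin{lem}\label{upper}
We have $\theta(Y)=P+L$ for a submodule $L\subseteq F_3$ generated by two elements.
\end{lem}

\begin{proof}
For $e_1,e_2,e_3\in F_1$, consider
\[
y_{123}=e_1\otimes(e_2\cdot e_3)-e_2\otimes(e_1\cdot e_3)+e_3\otimes(e_1\cdot e_2).
\]
By \eqref{mult},
\[
(1\otimes d_2)(y_{123})=-x_1\,e_2\wedge e_3+x_2\,e_1\wedge e_3-x_3\,e_1\wedge e_2=-\partial(e_1\wedge e_2\wedge e_3).
\]
So $y_{123}\in Y$, and \eqref{mult} also gives $\theta(y_{123})=p$. Moreover $\theta(e_1\otimes d_3(g))=x_1g$. Thus the submodule $Y'$ generated by $F_1\otimes d_3(F_3)$ and all the $y_{123}$ satisfies $\theta(Y')=P$. By \eqref{Yseq} we have $Y/Y'\cong H_2$, and \eqref{H2} finishes the proof.
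\end{proof}

\begin{lem}\label{lower}
We have $N\subseteq\theta(Y)$.
\end{lem}

\begin{proof}
For $\phi,\psi\in F_2^*$ put $\Delta(\phi,\psi)=\phi(u)\psi(v)-\phi(v)\psi(u)$. The functional
\[
\Delta(\phi,\psi)\chi-\Delta(\phi,\chi)\psi+\Delta(\psi,\chi)\phi\in F_2^*
\]
is alternating in $\phi,\psi,\chi$. Its values at $u$ and at $v$ are $3\times3$ determinants with two equal rows, so it lies in $\ker d_3^*=\im d_2^*$. Hence it equals $d_2^*M(\phi\wedge\psi\wedge\chi)$ for some linear map $M:\ext^3F_2^*\to F_1^*$.

Fix $\phi$. For $\epsilon\in F_1^*$, the functional $d_2^*\epsilon$ vanishes at $u$ and $v$, so $\Delta(-,d_2^*\epsilon)=0$. Therefore
\[
d_2^*M(\phi\wedge\psi\wedge d_2^*\epsilon)=\Delta(\phi,\psi)\,d_2^*\epsilon .
\]
The kernel of $d_2^*$ is free of rank one, generated by the element $d_1\in F_1^*$. So there is a unique bilinear form $y$ on $F_1^*\times F_2^*$, that is, an element $y\in F_1\otimes F_2$, such that
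\[
y(\epsilon,\psi)\,d_1=\Delta(\phi,\psi)\,\epsilon-M(\phi\wedge\psi\wedge d_2^*\epsilon).
\]
If $\psi=d_2^*\epsilon$, both terms on the right vanish. Thus $(1\otimes d_2)(y)$ is alternating, and $y\in Y$. If $\epsilon=d_1$, then $d_2^*\epsilon=0$, and we get
\[
y(d_1,\psi)=\Delta(\phi,\psi)=\psi\big(\phi(u)v-\phi(v)u\big)\qquad\text{for all }\psi\in F_2^*.
\]
This says that $(d_1\otimes1)(y)=\phi(u)v-\phi(v)u$, and so $\theta(y)=\phi(u)g_2-\phi(v)g_1$.
\end{proof}

\begin{prop}\label{nonzero}
At least one of $w^{(2)}_1$, $w^{(2)}_2$ is nonzero modulo $\m$.
\end{prop}

\begin{proof}
Suppose not. By Lemmas \ref{translate} and \ref{lower},
\[
IF_3\subseteq P\subseteq\m N\subseteq\m\,\theta(Y).
\]
Lemma \ref{upper} and Nakayama's lemma then give $\theta(Y)=L$. So $\theta(Y)$ is the image of a $2\times2$ matrix $A:F_3\to F_3$. For every $x\in I$, multiplication by $x$ on $F_3$ factors through $A$, whence $x^2\in(\det A)$. Since $I$ has height 3, Krull's principal ideal theorem forces $\det A$ to be a unit.

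Thus $\theta$ is surjective, and \eqref{theta} shows that all entries of $d_3$ lie in $I$. It follows that $N\subseteq IF_3\subseteq\m N$, so $N=0$. This is impossible because $d_3\neq0$.
\end{proof}

\begin{remark}
The idea of using the acyclicity of $\FF^*$ to find units in the structure maps of $\FF$ comes from \cite{GNW24a}. The maps $M$ and $y$ in Lemma \ref{lower} are instances of the first structure maps of the dual resolution, obtained by comparing it with a Buchsbaum--Rim complex; see \cite{W89,FG}. The count in Lemma \ref{upper} was suggested by the $E_6$ decomposition recalled in \cite[\S2.1]{GNW22}, in which the top map $w^{(2)}_3$ can be viewed as a map to $F_2^*$ from a free module of rank two. Here Koszul homology takes the place of that map.
\end{remark}

\subsection{The licci property}

\begin{thm}\label{main}
Let $(R,\m)$ be any Gorenstein local ring, and let $I$ be a perfect ideal of height 3 with Betti numbers $(1,5,6,2)$. Then:
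\begin{enumerate}
\item for every choice of structure maps, $w^{(2)}_1$ or $w^{(2)}_2$ is nonzero modulo $\m$;
\item $I$ is licci.
\end{enumerate}
In particular, Theorem \ref{GNW} holds, without its assumptions on the residue field.
\end{thm}

\begin{proof}
The first assertion is Proposition \ref{nonzero}. For the second, we show by induction on $\beta(I)$ that every perfect ideal $I$ of height 3 with $\beta(I)\leq14$, that is, with $r_1+r_3\leq7$, is licci.

If $r_1=4$, we replace $I$ by a minimal link. By \eqref{ranks} the new ideal has $r_3=1$, and $\beta$ has not increased. If $r_1=3$, then $I$ is a complete intersection and we are done. We may therefore assume that $r_1\geq4$ and that either $r_3=1$ or $(r_1,r_3)=(5,2)$.

In both cases one of $w^{(2)}_1$, $w^{(2)}_2$ is nonzero modulo $\m$. In the second case this is Proposition \ref{nonzero}. In the first case write $F_3^*=R\gamma$. Since $\omega$ has annihilator $I$, we have $N=I\gamma$. So $x_1\gamma\notin\m N$ for a minimal generator $x_1$ of $I$, and Lemma \ref{translate} applies.

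Proposition \ref{twolinks} now gives a perfect ideal $H$ of height 3 in the linkage class of $I$ with $\beta(H)<\beta(I)$. By induction $H$ is licci, and therefore so is $I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM} L. Avramov, A. Kustin, M. Miller, \emph{Poincar\'e series of modules over local rings of small embedding codepth or small linking number}, J. Algebra 118 (1988), 162--204.

\bibitem{Brown} A. Brown, \emph{A structure theorem for a class of grade three perfect ideals}, J. Algebra 105 (1987), 308--327.

\bibitem{BH} W. Bruns, J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{BE77} D. Buchsbaum, D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977), 447--485.

\bibitem{CLKW} E. Celikbas, J. Laxmi, W. Kra\'skiewicz, J. Weyman, \emph{The family of perfect ideals of codimension 3, of type 2 with 5 generators}, Proc. Amer. Math. Soc. 148 (2020); arXiv:1812.09736.

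\bibitem{CVW19} L. W. Christensen, O. Veliche, J. Weyman, \emph{Free resolutions of Dynkin format and the licci property of grade 3 perfect ideals}, Math. Scand. 125 (2019); arXiv:1712.04016.

\bibitem{CVW20} L. W. Christensen, O. Veliche, J. Weyman, \emph{Linkage classes of grade 3 perfect ideals}, J. Pure Appl. Algebra 224 (2020); arXiv:1812.11552.

\bibitem{FG} S. A. Filippini, L. Guerrieri, \emph{Mapping free resolutions of length three II -- Module formats}, arXiv:2303.10098.

\bibitem{GNW22} L. Guerrieri, X. Ni, J. Weyman, \emph{Higher structure maps for free resolutions of length 3 and linkage}, arXiv:2208.05934.

\bibitem{GNW24a} L. Guerrieri, X. Ni, J. Weyman, \emph{An ADE correspondence for grade three perfect ideals}, arXiv:2407.02380.

\bibitem{GNW24b} L. Guerrieri, X. Ni, J. Weyman, \emph{The linkage class of a grade three complete intersection}, arXiv:2412.00399.

\bibitem{Kap} I. Kaplansky, \emph{Commutative rings}, revised edition, University of Chicago Press, 1974.

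\bibitem{PS73} C. Peskine, L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973), 47--119.

\bibitem{PS74} C. Peskine, L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques I}, Invent. Math. 26 (1974), 271--302.

\bibitem{Wat} J. Watanabe, \emph{A note on Gorenstein rings of embedding codimension three}, Nagoya Math. J. 50 (1973), 227--232.

\bibitem{W89} J. Weyman, \emph{On the structure of free resolutions of length 3}, J. Algebra 126 (1989), 1--33.

\bibitem{W18} J. Weyman, \emph{Generic free resolutions and root systems}, Ann. Inst. Fourier 68 (2018), 1241--1296.

\end{thebibliography}

\end{document}
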